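\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Setting}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DR}{DR}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\sA}{\mathcal A}
\newcommand{\lX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf R}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
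\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Crystalline section and Hom conjectures]{A crystalline form of Grothendieck's section and Hom conjectures for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck's anabelian conjectures predict that the rational points of a hyperbolic curve, and the morphisms to it, can be read off from its fundamental group. We prove both predictions for the crystalline fundamental group of a smooth projective curve of positive genus over any perfect field of characteristic $p$, where the group is taken with its Frobenius and with its $p$-adic analytic families of representations. As an application we show that these data determine the curve.
\end{abstract}
\maketitle

\section*{Introduction}

A basic question about a fundamental group is how much of the variety it remembers. For the \'etale fundamental group of a hyperbolic curve $X$ over a number field, Grothendieck's answer is that it remembers everything \cite{Gro}. His Hom conjecture describes the dominant morphisms to $X$ by homomorphisms of fundamental groups, and his section conjecture does the same for the rational points of a projective $X$.

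Over subfields of finitely generated extensions of $\mathbb Q_p$ the Hom conjecture is a theorem of Mochizuki \cite{Moc99}. Over a finite field a hyperbolic curve is still determined by its fundamental group (\cite{Tam}, \cite{Moc07}), but the section conjecture is false: the Galois group is free, so sections exist even if the curve has no point. Over an algebraically closed field all points give the same section.

In this paper we show that these failures disappear for the crystalline fundamental group, once one remembers how isocrystals vary in families.

Fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$ and $K=W[1/p]$. For a smooth connected $k$-variety $X$, Di Proietto, Tonini and Zhang study the Tannakian category $I_{\rm crys}(X/W)$ of crystals up to isogeny and its Tannaka group $\pi_1^{\rm crys}$ \cite{DTZ}. They prove a form of Berthelot's conjecture and the K\"unneth formula, and to do so they let the base of the crystalline site vary. We make this variation part of the structure. For each flat $W$-algebra $R$ which is topologically of finite type, let $I(X/R)$ be the category of locally free isocrystals on $X\otimes_kR/p$ relative to $R$. Its objects are families of isocrystals on $X$ parametrised by an affinoid, and $I(X/W)=I_{\rm crys}(X/W)$.

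We denote the collection of these categories by $\Pi(X)$. A \emph{morphism} $\Pi(Y)\to\Pi(X)$ is a system of exact linear tensor functors $I(X/R)\to I(Y/R)$ which commute with base change in $R$. An \emph{$F$-morphism} is a morphism which also commutes with Frobenius pullback (Definition \ref{def:morphism}). A $k$-morphism $f\colon Y\to X$ gives an $F$-morphism $\Pi(f)$. Our main result says that for a curve there are no others.

\begin{main}\label{hom}
Let $X$ be a smooth, projective, geometrically connected curve of genus $\geq1$ over $k$, and let $Y$ be a smooth $k$-variety. For every $F$-morphism $\varphi\colon\Pi(Y)\to\Pi(X)$ there are a unique $k$-morphism $f\colon Y\to X$ and a unique isomorphism of $F$-morphisms $\varphi\simeq\Pi(f)$.
\end{main}

There is no dominance or openness condition, so we may take $Y=\Spec k$. We call a morphism $\Pi(\Spec k)\to\Pi(X)$ a \emph{section}. It is a system of fibre functors on the categories $I(X/R)$.

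\begin{main}\label{section}
Let $X$ be as in Theorem \ref{hom}. The map $x\mapsto x^*$ is a bijection from $X(k)$ to the set of isomorphism classes of $F$-sections. Moreover, if $\Pi(X)$ has any section, then $X$ has a rational point.
\end{main}

\begin{main}\label{isom}
Let $X$ and $X'$ be curves as in Theorem \ref{hom}. Then $k$-isomorphisms $X'\to X$ correspond bijectively to isomorphism classes of $F$-equivalences $\Pi(X')\to\Pi(X)$.
\end{main}

Frobenius cannot be omitted, since there are sections which come from no point (Example \ref{exotic}). However, every morphism is geometric up to Frobenius. The following statement contains the main work. Here $Y^{(n)}$ is the $n$-th Frobenius twist of $Y$ and $F$ is the relative Frobenius.

\begin{main}\label{noF}
Let $X$ and $Y$ be as in Theorem \ref{hom}.
\begin{enumerate}
\item[(a)] For every morphism $\varphi\colon\Pi(Y)\to\Pi(X)$ there are $n\geq0$ and a $k$-morphism $g\colon Y^{(-n)}\to X^{(n)}$ such that $F^n\varphi F^n\simeq\Pi(g)$.
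\item[(b)] If $f,f'\colon Y\to X$ satisfy $\Pi(f)\simeq\Pi(f')$, then $f=f'$.
\item[(c)] For every $f\colon Y\to X$ there is $m\geq0$ such that each automorphism of $\Pi(f)$ induces the identity of $F^m\Pi(f)$.
\end{enumerate}
\end{main}

We sketch the proof for a section $\omega$. There is a family $P$ of rank one crystals on $X$ whose parameter space is a smooth formal group scheme $\widehat G$, and the special fibre of $\widehat G$ contains an abelian variety $A$. The points of $X$ inject into the dual $A^\vee$ by $z\mapsto P_z|_A$. The line bundle $\omega(P)$ also defines a point of $A^\vee$. A non-trivial line bundle in $\Pic^0(A)$ has no cohomology, and we deduce that the higher direct images of $P^{-1}\otimes\omega(P)$ on the rigid curve vanish outside at most one disc of radius $<1$.

Given an isocrystal $E$, we then apply $\omega$ to a universal extension of the unit object by $E\otimes P$. This gives a torsor over $\widehat G$, and the vanishing trivialises it canonically outside the disc. The case $E=\one$ shows that the disc must exist. If $E$ is constant on a slightly larger disc, with centre $x$, the trivialisation yields a map $E_x\to\omega(E)$. The same vanishing gives a uniqueness statement, which forces these maps to respect tensor products. Finally, Frobenius pullback makes every isocrystal constant on the disc.

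The description of sections by fibre functors is taken from Esnault--Hai \cite{EH} and Borne--Vistoli \cite{BV}. The use of a Poincar\'e family to localise cohomology is the idea of the Fourier--Mukai transform \cite{Muk}, which was extended to connections by Laumon \cite{Lau} and Rothstein \cite{Rot} and to formal abelian schemes by Viguier \cite{Vig}. We use this idea but no inversion formula. Our parameter spaces are bounded, so the localisation reaches only a disc. This is why the answer is $X(k)$, and not the set of points of a lift.

Theorem \ref{hom} resembles Tannaka duality for quasi-coherent sheaves (\cite{Lur}, \cite{Bha}), but our objects are locally free and have no supports from which to recover points. Analytic families of isocrystals, and the action of Frobenius on them, were proposed by Deligne as a tool for counting local systems \cite{Del}, and their moduli are studied by Abe and Yu \cite{AY}. The recent structural results on isocrystals, such as the homotopy exact sequence of Lazda and P\'al \cite{LP} and Qin's proof of Berthelot's conjecture \cite{Qin}, parallel the \'etale theory. We know of no earlier section or Hom theorem for isocrystals.

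The families are essential to our argument. We prove nothing about the abstract group scheme $\pi_1^{\rm crys}$ alone, and the results do not imply the \'etale section conjecture.

The paper is organised as follows. In \S\ref{s1} we define $\Pi(X)$ and study Frobenius pullback. In \S\ref{s2} we construct $P$ and prove the vanishing theorem. In \S\ref{s3} we compare a fibre functor with the fibre at a point. Theorems \ref{noF} and \ref{hom} are proved in \S\ref{s4}, and Theorems \ref{section} and \ref{isom} in \S\ref{s5}.

\section*{Notation}

A variety is a separated $k$-scheme of finite type. An \emph{admissible ring} is a flat $W$-algebra $R$ which is a quotient of some $W\langle z_1,\dots,z_n\rangle$, and $R_K=R[1/p]$. A hat denotes $p$-adic completion, and $U_K$ is the rigid generic fibre of a formal scheme $U$. All radii lie in $|\overline K^\times|$. For $n\in\mathbb Z$ we write $Y^{(n)}$ for the base change of $Y$ along the $n$-th power of the Frobenius of $k$. Tensor functors are symmetric monoidal, and $\one$ is the unit object.

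\section{Families of isocrystals and morphisms of fundamental groups}\label{s1}

\subsection{Definitions}
Let $Y$ be a smooth variety and $R$ an admissible ring. Consider crystals of finite presentation on $Y\otimes_kR/p$ relative to $(R,pR)$. If $Y$ is affine with smooth formal lift $\Spf\sA$, these are the finite $\sA\hot R$-modules with an integrable, topologically quasi-nilpotent, $R$-linear connection (\cite[6.6]{BO}, \cite[\S1.3]{DTZ}).

\begin{defn}
The category $I(Y/R)$ is the full subcategory of the isogeny category of such crystals formed by the objects whose modules, on affine opens of $Y$, become projective after inverting $p$. A sequence is exact if it gives exact sequences of modules after inverting $p$.
\end{defn}

This is a rigid $R_K$-linear tensor category, functorial in $Y$ and $R$, and its morphisms glue along finite open covers of $Y$. A crystal representing an object is called a lattice, and we take lattices to be $p$-torsion free. The category $I(\Spec k/R)$ is that of finite projective $R_K$-modules.

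\begin{defn}\label{def:morphism}
A \emph{morphism} $\varphi\colon\Pi(Y)\to\Pi(X)$ consists of exact $R_K$-linear tensor functors $\varphi^*\colon I(X/R)\to I(Y/R)$ for all admissible $R$, together with tensor isomorphisms $(\varphi^*E)_{R'}\simeq\varphi^*(E_{R'})$ for all $W$-algebra maps $R\to R'$, compatible with composition. An isomorphism of morphisms is a system of tensor isomorphisms compatible with base change.

Twisting the $W$-algebra structures by Frobenius turns $\varphi$ into a morphism $\varphi^{(n)}\colon\Pi(Y^{(n)})\to\Pi(X^{(n)})$. An \emph{$F$-morphism} is a morphism $\varphi$ with an isomorphism $F\varphi\simeq\varphi^{(1)}F$, where we write $F$ for $\Pi(F)$. Isomorphisms of $F$-morphisms must respect this datum.
\end{defn}

\subsection{Frobenius pullback}

\begin{lem}\label{ff}
The functor $F^*\colon I(Y^{(1)}/R)\to I(Y/R)$ is fully faithful.
\end{lem}
\begin{proof}
By rigidity it suffices to compare horizontal sections, and the question is local. Choose invertible \'etale coordinates $t_1,\dots,t_d$, and lift $F$ by $t'_j\mapsto t_j^p$, where the $t'_j$ are the corresponding coordinates on $Y^{(1)}$. For a lattice $M$ we have $F^*M=\bigoplus t^i\otimes M$, with $i\in\{0,\dots,p-1\}^d$. The operator $\nabla(t_j\partial/\partial t_j)$ acts on the $i$-th summand as $i_j+p\nabla(t'_j\partial/\partial t'_j)$, which is injective if $i_j\neq0$. So the horizontal sections of $F^*M$ are those of $M$.
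\end{proof}

\begin{lem}\label{factor}
Let $X$ be as in Theorem \ref{hom}, and let $g\colon Y\to X$ be a morphism from a smooth variety. Suppose that $g^*E$ lies in the essential image of $F^*$ for all $R$ and all $E\in I(X/R)$. Then $g$ factors through $F\colon Y\to Y^{(1)}$.
\end{lem}
\begin{proof}
We must show that $dg=0$. Let $\lX$ be a smooth projective lift of $X$ to $W$. The sheaf $\Omega^1_X$ is generated by the reductions of the forms $\alpha\in H^0(\lX,\Omega^1_{\lX/W})$. Take $R=W[\varpi]$ with $\varpi^{p+1}=p$, and $E=(\sO,d+\varpi\alpha)$. This connection is trivial modulo $\varpi$, hence topologically quasi-nilpotent.

Write $g^*E\simeq F^*E'$. On a small integral affine open $U$ of any component of $Y$, a lattice of $E'$ is free of rank one. A lift of $F$ has zero differential modulo $p$, so the pulled back lattice has a horizontal generator modulo $p$. Since $U$ is integral, an isogeny between free lattices of rank one is an isomorphism times a power of $\varpi$. Hence $d+\varpi g^*\alpha$ has a horizontal generator over $\sO_U[\varpi]/\varpi^{p+1}$.

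Let $\partial$ be a coordinate vector field and put $b=\langle\partial,g^*\alpha\rangle\in\sO_U$. By Jacobson's formula, $(\partial+\varpi b)^p$ is multiplication by $\varpi\partial^{p-1}(b)+\varpi^pb^p$. It kills a generator, so $b=0$.
\end{proof}

\subsection{Discs on a curve}

\begin{conv}\label{setting}
Until the end of \S\ref{s3}, $X$ is a curve as in Theorem \ref{hom} with $X(k)\neq\emptyset$. We fix a smooth projective lift $\lX$ over $W$ and a point $x_0\in\lX(W)$.

We also fix an admissible ring $B$ such that $B/p$ is a smooth $k$-algebra and a domain, and a point $x\in\lX(B)$ with reduction $\bar x\in X(B/p)$. We assume that $x$ lands in an affine open of $\widehat\lX$ with an \'etale coordinate $s$, and we put $t=s-s(x)$.

For an admissible $B$-algebra $R$, put $S=\Sp R_K$ and $X_S=\widehat\lX_K\times S$. The tube of $\bar x$ in $X_S$ is the open unit disc over $S$ with coordinate $t$. For $r<1$, let $D_S(r)$ be the disc $|t|<r$ in this tube, and let $X_S^{>r}$ be the complement in $X_S$ of the disc $|t|\leq r$.
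\end{conv}

By GAGA, $I(X/R)$ is a full subcategory of the category of vector bundles on $X_S$ with a connection relative to $S$. It contains every extension of $\one$ by one of its objects $E$. Indeed, a multiple of the extension class comes from the de Rham cohomology of a lattice of $E$, and quasi-nilpotence is stable under extensions.

The fibre $E_x$ depends only on $\bar x$, since $E$ is a crystal. We say that $E$ is \emph{constant on $D(r)$} if its restriction to $D_S(r)$ is isomorphic to $(E_x\otimes\sO,1\otimes d)$. For a bundle with connection $V$ we use the logarithmic de Rham complex
\[
\DR(V)=[V\longrightarrow V\otimes\Omega^1(x)],
\]
placed in degrees $0$ and $1$. Here and below, differentials are taken along the curve only.

\begin{lem}\label{discs}
Let $r_0<r<1$.
\begin{enumerate}
\item[(a)] There is $m$ such that $F^{m*}E$ is constant on $D(r)$ for all $R$ and all $E\in I(X^{(m)}/R)$.
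\item[(b)] There is $n$ such that $L^{\otimes p^n}$ is constant on $D(r)$ for every line bundle with connection $L$ on $\lX$.
\item[(c)] If $E$ is constant on $D(r)$, then $H^i(X_S,\DR(E^\vee))\to H^i(X_S^{>r_0},\DR(E^\vee))$ is bijective for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The connection of $E$ preserves a lattice, so its Taylor series trivialises it on any open disc of radius $|p|^{1/(p-1)}$. The lift $s\mapsto s^{p^m}$ of $F^m$ is given on the tube by $t\mapsto(s(x)+t)^{p^m}-s(x)^{p^m}$. On $|t|\leq r$ this function has norm at most $\max_{0\leq i\leq m}|p|^{m-i}r^{p^i}$, which tends to $0$.

(b) Locally on $\Spf B$, the connection on the tube is $d+\eta$ with $\eta\in B[[t]]dt$. The primitive $\int_0^t\eta$ is bounded on $|t|\leq r$ in terms of $r$ alone, so $\exp(-p^n\int_0^t\eta)$ converges there for large $n$.

(c) The disc $D_S(r)$ and the annulus $r_0<|t|<r$ are quasi-Stein. By termwise integration, the cohomology of $\DR(E^\vee)$ on each of them is $E_x^\vee$ in degree $0$ and $E_x^\vee\,dt/t$ in degree $1$. Apply Mayer--Vietoris to the admissible cover $X_S=D_S(r)\cup X_S^{>r_0}$.
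\end{proof}

\section{Higher direct images of the Poincar\'e crystal}\label{s2}

\subsection{The Poincar\'e crystal}
A line bundle on a commutative group scheme is \emph{multiplicative} if its pullback by the addition map is isomorphic to its external square. On an abelian variety, a multiplicative line bundle lies in $\Pic^0$, and if it is non-trivial then all its cohomology vanishes \cite[\S8]{Mum}.

\begin{prop}\label{poincare}
There are a smooth separated commutative $W$-group scheme $G$ of finite type, with $G_k$ geometrically connected, an abelian subvariety $A\subset G_k$, and a line bundle $P$ on $\lX\times G$ with a connection relative to $G$, such that:
\begin{enumerate}
\item[(a)] $P$, with its connection, is multiplicative in $G$, and its $p$-curvature vanishes modulo $p$;
\item[(b)] distinct points $g\in G(W)$ give connections $P_g$ which are not isomorphic over $\overline K$;
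\item[(c)] the quotient $G_k/A$ is affine;
\item[(d)] the morphism $j\colon X\to A^\vee$, $z\mapsto P_z|_A$, is injective on geometric points.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J^\natural$ be the smooth group scheme of line bundles of degree $0$ with connection on $\lX$, that is, the universal vector extension of the Jacobian \cite{MM}. Rigidify its universal object along $x_0$. Put $J'=\Pic^0(X^{(1)})$. By Cartier descent \cite[Theorem 5.1]{Kat}, the homomorphism $J'\to J^\natural_k$ sending $M$ to $F^*M$ with its canonical connection is a monomorphism. Hence it is a closed immersion.

Let $G$ be the dilatation of $J^\natural$ along $J'$. This is a smooth group scheme, affine over $J^\natural$ and with the same generic fibre. Its special fibre is an extension of $J'$ by a vector group $V$ (\cite[\S3.2]{BLR}, \cite[\S3]{MRR}). Let $P$ be the pullback of the universal object. Then (a) and (b) hold.

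Multiplication by $p$ on $G_k$ kills $V$, so it factors through $J'$, and its image $A$ is an abelian variety. The map $A\to J'$ is surjective with kernel contained in $V$. Thus $G_k/A$ is a quotient of $V$, which proves (c). Up to sign, $j$ is the composite of $F$, the Abel--Jacobi embedding $X^{(1)}\to J'^\vee$, and the dual of the isogeny $A\to J'$. The kernel of this isogeny is unipotent, so it has no non-trivial characters. Hence the dual isogeny is injective on geometric points, which proves (d).
\end{proof}

For an affine open $U\subset\widehat G$, put $R_U=R\hot\sO(U)$. By (a), $P$ defines an object $P_U\in I(X/R_U)$. We fix a finite affine open cover $\sU=\{U_i\}$ of $\widehat G$ such that $U_0$ contains the zero section. The restriction of $P$ to the zero section is $\one$.

\subsection{The vanishing theorem}
Let $\sL$ be a multiplicative line bundle on $\widehat G_B=\widehat G\times\Spf B$. Its restriction to $A$ defines a point
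\[
a(\sL)\in A^\vee(B/p).
\]

\begin{thm}\label{vanishing}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] the image of $a(\sL)$ does not meet $j(X)$;
\item[(ii)] $a(\sL)=j(\bar x)$.
\end{enumerate}
Then there is $r_0<1$ with the following property. Let $R$ be an admissible $B$-algebra and $E\in I(X/R)$. Put $X^\circ=X_S$ in case \textup{(i)} and $X^\circ=X_S^{>r_0}$ in case \textup{(ii)}, and set
\[
\sH_E(U)=H^1\bigl(X^\circ\times U_K,\DR(E^\vee\otimes P^{-1})\bigr).
\]
Then $\check H^0(\sU,\sL\otimes\sH_E)=\check H^1(\sU,\sL\otimes\sH_E)=0$.
\end{thm}

We first prove two lemmas. Put $\sN=P^{-1}\otimes\sL$.

\begin{lem}\label{coherent}
There is $r_0<1$ such that $\rr\Gamma(X^\circ\times\widehat G_K,\mathcal V\otimes\sN)=0$ for all $R$ and all vector bundles $\mathcal V$ on $X_S$.
\end{lem}
\begin{proof}
Cover $\widehat\lX\times\Spf B$ by finitely many affine opens $\Spf C$. In case (ii) we choose them so that each one either misses $x$, or meets $x$ in the divisor of $t$. Put $c=t$ on the charts of the latter kind. Put $c=1$ on the other charts, and on all charts in case (i). By Proposition \ref{poincare}(d), the equation $j(z)=a(\sL)$ has no solution on a chart outside the locus $c=0$.

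Let $M^\bullet$ be the alternating \v Cech complex of $\sN$ on $\Spf C\times\widehat G$ for the cover $\sU$. It is bounded. Each $\sO(U)$ is the completion of a free $W$-module, so each $M^i$ is a direct summand of the completion of a free $C$-module.

Consider the proper flat map
\[
q\colon\Spec(C/p)\times G_k\longrightarrow\Spec(C/p)\times G_k/A,
\]
whose target is affine. Its geometric fibres are cosets of $A$. By multiplicativity, $\sN$ restricts on such a fibre to the element $a(\sL)-j(z)$ of $\Pic^0(A)$. So the coherent sheaves $R^iq_*\sN$ are supported on $c=0$, and a power of $c$ kills the cohomology of $M^\bullet/p$.

Now $M^\bullet/p$ is a bounded complex of projective $C/p$-modules. Hence some power $c^N$ is null-homotopic on it, and we may take the same $N\geq1$ for all charts. Lifting the homotopy, we find $C$-linear maps $h$ and $v$ on $M^\bullet$ with
\[
c^N=dh+hd+pv.
\]
The map $v$ commutes with $d$, because $M^\bullet$ has no $p$-torsion.

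Take $r_0=|p|^{1/N}$. Let $\Sp C'\subset X^\circ$ be an affinoid open lying over the chart. Then $c$ is invertible in $C'$ and $pc^{-N}$ is topologically nilpotent. Since $v$ is power-bounded, $1-pc^{-N}v$ is an automorphism of $M^\bullet\hot_CC'$. It is also null-homotopic, so this complex is acyclic. By Tate's theorem, the complex computes the cohomology of $\sN$ on $\Sp C'\times\widehat G_K$.

Thus all direct images of $\sN$ on $X^\circ$, in every degree, vanish. The same follows for $\mathcal V\otimes\sN$, and we conclude by the Leray spectral sequence.
\end{proof}

\begin{lem}\label{nosections}
For every affine open $U\subset\widehat G$, the bundle $E^\vee\otimes P^{-1}$ has no non-zero horizontal section on $X^\circ\times U_K$.
\end{lem}
\begin{proof}
Filter by the powers of a maximal ideal of $R_K$. By flatness and Krull's intersection theorem, we reduce to the case where $S$ is a point.

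Suppose that $\sigma$ is a non-zero horizontal section. After a finite extension of the ground field, $\sigma$ is non-zero over some rational point $g_0\in U_K$. Hence it is non-zero over $g_0+g$ for all $g\in G(W)$ close to $0$. For these $g$ we get non-zero horizontal maps $P_g\to E^\vee\otimes P_{g_0}^{-1}$ on $X^\circ$. The curve $X^\circ$ is connected, so a bundle with connection on it has finite length. Therefore these $P_g$ fall into finitely many isomorphism classes on $X^\circ$.

In case (i) this contradicts Proposition \ref{poincare}(b). In case (ii), choose $r$ with $r_0<r<1$, and $n$ as in Lemma \ref{discs}(b). For $g\in p^nG(W)$ the connection $P_g$ is constant on $D(r)$. An isomorphism between two such connections on $X^\circ$ is constant on the annulus $r_0<|t|<r$, so it extends to $X_S$. Since $p^nG(W)$ has infinitely many points close to $0$, we get the same contradiction.
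\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemma \ref{coherent}, the complex $\DR(E^\vee\otimes\sN)$ has no hypercohomology on $X^\circ\times\widehat G_K$. In the \v Cech spectral sequence for $\sU$, the row $E_2^{\bullet,0}$ vanishes by Lemma \ref{nosections}. So $E_2^{0,1}$ and $E_2^{1,1}$ survive to $E_\infty$, and they must be zero. These are the two groups in the statement.
\end{proof}

\section{Fibre functors and pointed extensions}\label{s3}

\subsection{The centre of a fibre functor}

\begin{defn}
A \emph{fibre functor over $B$} is a system $\omega$ of exact $R_K$-linear tensor functors from $I(X/R)$ to finite projective $R_K$-modules, for all admissible $B$-algebras $R$, compatible with base change as in Definition \ref{def:morphism}. An example is $x^*\colon E\mapsto E_x$.

A \emph{transformation} $u\colon x^*\to\omega$ is a system of $R_K$-linear maps $u_E\colon E_x\to\omega(E)$, natural in $E$ and compatible with base change. It is not required to respect tensor products.
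\end{defn}

\begin{lem}\label{lattice}
Let $\omega$ be a fibre functor over $B$. The modules $\omega(P_U)$ come from a line bundle $\sL$ on $\widehat G_B$ by inverting $p$. This line bundle is multiplicative and unique up to isomorphism.
\end{lem}
\begin{proof}
The ring $B_U$ is regular, so the invertible module $\omega(P_U)$ has an invertible lattice. The ring $B_U/p$ is a domain. Hence an isomorphism between invertible $B_U$-modules after inverting $p$ is an integral isomorphism times a power of $p$. The special fibre of $\widehat G_B$ is irreducible, so we can rescale the lattices to make them agree, and the resulting line bundle is unique up to isomorphism. The same uniqueness on $\widehat G\times\widehat G_B$ shows that $\sL$ is multiplicative, since $P$ is multiplicative and $\omega$ is a tensor functor.
\end{proof}

We put $a(\omega)=a(\sL)$, and we say that $\omega$ is \emph{centred at $x$} if $a(\omega)=j(\bar x)$. The point $a(\omega)$ depends only on the isomorphism class of $\omega$, and it commutes with base change in $B$. The functor $x^*$ is centred at $x$.

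\begin{lem}\label{centre}
If there is a non-zero map $P_x\to\sL[1/p]$ on $\widehat G_B$, then $\omega$ is centred at $x$. In particular this holds if there is a transformation $u\colon x^*\to\omega$ with $u_{\one}=\id$.
\end{lem}
\begin{proof}
After scaling, the map is integral and non-zero modulo $p$. Over the geometric generic point of $\Spec B/p$, it is then non-zero on some coset of $A$. So $a(\omega)$ and $j(\bar x)$ agree at the generic point, and hence everywhere. For the last claim, the maps $u_{P_U}$ glue to a map whose restriction to the zero section is the identity.
\end{proof}

\subsection{Pointed extensions}
Let $E\in I(X/R)$. A \emph{pointed extension} of $E$ is an exact sequence $0\to E\to V\to\one\to0$ together with an element $w\in V_x$ lying over $1$. The \emph{trivial} pointed extension is $(E\oplus\one,(0,1))$.

For a finite $R_K$-module $M$, let $R[M]$ be the square-zero extension $R\oplus M_0$, where $M_0\subset M$ is a finite $R$-submodule with $M_0[1/p]=M$. This is an admissible $B$-algebra. Enlarging $M_0$ changes neither the generic fibre nor, by base change, the values of a fibre functor. We always take $M_0$ as large as needed. Put
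\[
Q(E)=H^1(X_S,\DR(E^\vee)).
\]

\begin{lem}\label{universal}
The $R_K$-module $Q(E)$ is finite and commutes with base change. Pointed extensions have no non-trivial automorphisms. The pointed extensions of $E_{R[M]}$ which are trivial modulo $M$ are classified by $\Hom(Q(E),M)$, functorially in $E$, $M$ and $R$.
\end{lem}
\begin{proof}
By GAGA we may work on the algebraic curve over $R_K$. Let $\mathcal C=[E(-x)\to E\otimes\Omega^1]$. Pointed extensions of $E$ are classified by $H^1(\mathcal C)$, and their automorphisms by $H^0(\mathcal C)$. The extensions in the statement are classified by $H^1(\mathcal C\otimes M)$.

The complexes $\rr\Gamma(\mathcal C)$ and $\rr\Gamma(\DR(E^\vee))$ are perfect and commute with base change. By Serre duality for their terms, the natural pairing $\mathcal C\otimes\DR(E^\vee)\to\Omega^\bullet$ makes them dual with values in $R_K[-2]$. On each fibre $H^0(\mathcal C)=0$, since a horizontal section which vanishes at a point is zero. Hence $\rr\Gamma(\DR(E^\vee))$ is represented by a map $N^0\to N^1$ of finite projective modules, with cokernel $Q(E)$. Then $\rr\Gamma(\mathcal C\otimes M)$ is $\Hom(N^1,M)\to\Hom(N^0,M)$, placed in degrees $1$ and $2$. All the claims follow.
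\end{proof}

Let $\omega$ be a fibre functor over $B$. For $z\in\Hom(Q(E),M)$, let $(V_z,w_z)$ be the corresponding pointed extension. Let $\Lambda(E,z)$ be the set of elements of $\omega(V_z)$ which lie over $1$ and reduce modulo $M$ to $(0,1)\in\omega(E\oplus\one)$. Since $\omega$ is exact, $\Lambda(E,z)$ is a non-empty torsor under $\omega(E)\otimes M$. It is functorial in $M$ and $R$ by base change, and in $E$ by pushout.

We write $\Lambda(E)=\Lambda(E,\id_{Q(E)})$. A morphism $\lambda\colon E\to E'$ induces $Q(\lambda)\colon Q(E')\to Q(E)$, and hence maps
\[
\Lambda(E)\longrightarrow\Lambda(\lambda)\longleftarrow\Lambda(E'),\qquad\text{where }\Lambda(\lambda)=\Lambda(E',Q(\lambda)).
\]

Let $e\in E_x\otimes E_x^\vee$ be the canonical element. The pointed extension $(E\oplus\one,(e,1))$ over $R[E_x^\vee]$ is classified by a map $\rho_E\colon Q(E)\to E_x^\vee$. The image of $\tau\in\Lambda(E)$ under $\rho_E$ has the form $(u(\tau),1)$, with
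\[
u(\tau)\in\omega(E)\otimes E_x^\vee=\Hom(E_x,\omega(E)).
\]
This construction commutes with base change.

\begin{lem}\label{utau}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\tau\in\Lambda(\one)$ we have $u(\tau)=\id$.
\item[(b)] If $\tau\in\Lambda(E)$ and $\tau'\in\Lambda(E')$ have the same image in $\Lambda(\lambda)$, then $\omega(\lambda)\circ u(\tau)=u(\tau')\circ\lambda_x$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The horizontal map $(b,b')\mapsto(b-b'e,b')$ identifies $(\one\oplus\one,(e,1))$ with the trivial pointed extension. So $\rho_{\one}=0$, and the induced ring map factors through $R$. The image of $\tau$ is therefore the element $(0,1)$ for the trivial pointed extension, which corresponds to $(e,1)$.

(b) The maps $\rho_E\circ Q(\lambda)$ and $\lambda_x^\vee\circ\rho_{E'}$ are equal, because both classify $(E'\oplus\one,(\lambda_xe,1))$. Push the common image of $\tau$ and $\tau'$ along $\rho_E$. Computed from $\tau$, the result is $(\omega(\lambda)\circ u(\tau),1)$. Computed from $\tau'$, it is $(u(\tau')\circ\lambda_x,1)$.
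\end{proof}

\subsection{Comparison with the fibre at a point}
Assume that the line bundle $\sL$ of $\omega$ satisfies (i) or (ii) of Theorem \ref{vanishing}. Restriction to $X^\circ$ gives maps $Q(E\otimes P_U)\to\sH_E(U)$. Along them, $\Lambda(E\otimes P_U)$ induces a torsor $\Lambda^\circ_E(U)$ under $\omega(E)\otimes\sL(U)\otimes\sH_E(U)$. These torsors are compatible with restriction in $U$. Since $\omega(E)$ is projective, Theorem \ref{vanishing} gives the following.
\begin{equation}\label{unique}
\text{There is exactly one family }\tau_i\in\Lambda_E^\circ(U_i)\text{ which agrees on all }U_i\cap U_{i'}.\tag{$*$}
\end{equation}

\begin{prop}\label{oncurve}
If $B=W(k')$ for a finite extension $k'/k$, then the point $a(\omega)$ lies on $j(X)$.
\end{prop}
\begin{proof}
Otherwise we are in case (i). Take $x=x_0$ and $E=\one$. Then $X^\circ=X_S$, so $\Lambda_{\one}^\circ(U)=\Lambda(P_U)$. By \eqref{unique}, the maps $u(\tau_i)$ glue to a map $P_{x_0}\to\sL[1/p]$. By Lemma \ref{utau}(a), it is the identity along the zero section. So $\omega$ is centred at $x_0$ by Lemma \ref{centre}, a contradiction.
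\end{proof}

\begin{thm}\label{comparison}
Let $\omega$ be a fibre functor over $B$ which is centred at $x$. There is $r<1$ such that the following hold.
\begin{enumerate}
\item[(a)] On the objects which are constant on $D(r)$, there is a transformation $u\colon x^*\to\omega$ with $u_{\one}=\id$.
\item[(b)] Let $R_0$ be an admissible $B$-algebra and $N$ a finite projective $R_0[1/p]$-module. Let $v\colon x^*\to\omega\otimes N$ be a transformation, defined on all objects over admissible $R_0$-algebras, with $v_{\one}=0$. Then $v_E=0$ for every $E$ which is constant on $D(r)$.
\end{enumerate}
\end{thm}
\begin{proof}
We are in case (ii) of Theorem \ref{vanishing}. Choose $r$ with $r_0<r<1$, and let $E$ be constant on $D(r)$. By Lemma \ref{discs}(c),
\[
Q(E)\simeq H^1(X^\circ,\DR(E^\vee)).
\]
Restriction to the zero section therefore defines maps $\sH_E(U_0)\to Q(E)$ and $\Lambda_E^\circ(U_0)\to\Lambda(E)$.

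(a) Let $\tau_E\in\Lambda(E)$ be the image of the element $\tau_0$ in \eqref{unique}, and put $u_E=u(\tau_E)$. By the uniqueness in \eqref{unique}, $\tau_E$ commutes with base change. By Lemma \ref{utau}(a), $u_{\one}=\id$.

Let $\lambda\colon E\to E'$ be a morphism between objects which are constant on $D(r)$. The torsors $\Lambda(\lambda\otimes P_U)$ induce torsors under $\omega(E')\otimes\sL(U)\otimes\sH_E(U)$. By Theorem \ref{vanishing}, these also have exactly one compatible family of elements on $\sU$. The families \eqref{unique} for $E$ and for $E'$ both map to it. Restricting to the zero section, we see that $\tau_E$ and $\tau_{E'}$ have the same image in $\Lambda(\lambda)$. So $u$ is natural by Lemma \ref{utau}(b).

(b) For an arbitrary object $E'$, let $(V,w)$ be the pointed extension classified by $\id_{Q(E')}$. Since $v_{\one}=0$, the element $v_V(w)$ maps to $0$ in $\omega(\one)\otimes N$. Modulo $Q(E')$ it reduces to $v_{E'\oplus\one}(0,1)=0$. It is therefore an element
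\[
\theta(E')\in\omega(E')\otimes Q(E')\otimes N,
\]
and $\theta$ commutes with base change. Its image under $\rho_{E'}$ is $v_{E'}$, because $v_{E'\oplus\one}(e,1)=(v_{E'}(e),0)$.

The elements $\theta(E\otimes P_{U_i})$ agree on overlaps. Their images form an element of $\omega(E)\otimes N\otimes\check H^0(\sU,\sL\otimes\sH_E)$, and this group is zero. Restricting to the zero section gives $\theta(E)=0$. Hence $v_E=0$.
\end{proof}

\section{The Hom conjecture}\label{s4}

\begin{proof}[Proof of Theorem \ref{noF}]
Suppose first that $X(k)\neq\emptyset$. We may assume that $Y$ is connected.

\emph{Step 1: the associated fibre functors.} Let $\varphi\colon\Pi(Y)\to\Pi(X)$ be a morphism. Let $B$ be as in Setting \ref{setting}, with a morphism $\Spec B/p\to Y$. For a $B$-algebra $R$, evaluate $\varphi^*E$ at the resulting point of $Y(R/p)$. This defines a fibre functor $\omega$ over $B$. The points $a(\omega)$ commute with base change, so they glue to a morphism $a(\varphi)\colon Y\to A^\vee$. We have $a(\varphi\,\Pi(b))=a(\varphi)\circ b$ for any morphism $b\colon Y'\to Y$ of smooth varieties, and $a(\Pi(f))=j\circ f$. Since $j$ is injective on geometric points and $Y$ is reduced, this proves (b).

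Now suppose that $\Spec B/p$ is open in $Y$. For any admissible $R$ and $E\in I(X/R)$, the module underlying $\varphi^*E$ on $\Spf B\hot R$ is $\omega(E_{B\hot R})$. Hence, for $h\colon Y\to X$ with local lift $x$, a transformation $x^*\to\omega$ is the same as a system of $(B\hot R)_K$-linear maps $h^*E\to\varphi^*E$ which are natural in $E$ and $R$ but not necessarily horizontal. The inverse construction is base change along $B\hot R\to R$.

If $\alpha$ is an automorphism of $\Pi(f)$, apply Theorem \ref{comparison}(b) to $\alpha-\id$ on a finite cover of $Y$ by small affine opens. Together with Lemma \ref{discs}(a), this proves (c).

\emph{Step 2: the morphism.} By Proposition \ref{oncurve}, $a(\varphi)$ sends every closed point of $Y$ into $j(X)$. The morphism $j$ is finite and radicial. So the generic point of $Y$ lifts to $X$ after a purely inseparable extension, and we get a rational map $h\colon Y^{(-n)}\dashrightarrow X$ with $j\circ h=a(\varphi)\circ F^n$. It is a morphism, since $j$ is finite and $Y^{(-n)}$ is normal. Replacing $\varphi$ by $\varphi F^n$, we may assume that $a(\varphi)=j\circ h$ with $h\colon Y\to X$.

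\emph{Step 3: the isomorphism.} Cover $Y$ by finitely many affine opens $\Spec B_i/p$ on which $h$ has a lift $x_i$ as in Setting \ref{setting}. The corresponding fibre functors $\omega_i$ are centred at $x_i$. Replace $(X,\varphi,h)$ by $(X^{(m)},F^m\varphi,F^mh)$ for large $m$. By Theorem \ref{comparison}(a) and Lemma \ref{discs}(a), we then have transformations $u_i\colon x_i^*\to\omega_i$ which are defined on all objects and are the identity on $\one$.

By Lemma \ref{centre}, the new fibre functors are again centred at the new points, and this remains true after further replacements of the same kind. So, by Theorem \ref{comparison}(b) and Lemma \ref{discs}(a), one more replacement kills at once all transformations $x_i^*\to\omega_i\otimes N$ which vanish on $\one$. We use this three times.
\begin{enumerate}
\item For $E'\in I(X/R_0)$, the difference $u_{i,E\otimes E'}-u_{i,E}\otimes u_{i,E'}$ is such a transformation in $E$, with $N=\Hom(E'_{x_i},\omega_i(E'))$. So we may assume that $u_i$ respects tensor products. It is then an isomorphism, because the categories are rigid.
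\item By Step 1, $\nabla\circ u_i-u_i\circ\nabla$ is such a transformation, with $N=\widehat\Omega^1_{B_i/W}[1/p]$. So we may assume that $u_i$ is horizontal. It is then an isomorphism $\Pi(h)\simeq\varphi$ over $\Spec B_i/p$.
\item On the overlap of two charts, $u_i-u_{i'}$ is such a transformation. So we may assume that the $u_i$ glue.
\end{enumerate}
In the original notation we have found $F^m\varphi F^n\simeq\Pi(F^mh)$. Increasing $m$ or $n$ until they are equal gives (a).

\emph{Step 4: descent.} In general, choose a finite Galois extension $k'/k$ with $X(k')\neq\emptyset$. Restricting a morphism $\varphi$ to $W(k')$-algebras gives a morphism $\varphi_{k'}$ over $k'$. By Galois descent along $R\to R\otimes_WW(k')$, isomorphisms $\varphi\simeq\varphi'$ are the same as Galois invariant isomorphisms $\varphi_{k'}\simeq\varphi'_{k'}$. So (b) and (c) follow from the case of $k'$.

For (a), we have $(F^n\varphi F^n)_{k'}\simeq\Pi(g')$ for some $g'$ over $k'$. By (b), $g'$ is Galois invariant, so it descends to $k$. By (c), the isomorphism agrees with its conjugates after we increase $n$, so it descends too.
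\end{proof}

\begin{proof}[Proof of Theorem \ref{hom} as a consequence of Theorem \ref{noF}]
The $F$-structure gives $F^n\varphi F^n\simeq\varphi^{(n)}F^{2n}$. Apply Theorem \ref{noF}(a) and twist back. We get $\varphi F^N\simeq\Pi(g)$ for some $N\geq0$ and some $g\colon Y^{(-N)}\to X$. If $N\geq1$, then $g=g'F$ by Lemma \ref{factor}, and $\varphi F^{N-1}\simeq\Pi(g')$ by Lemma \ref{ff}. By induction, $\varphi\simeq\Pi(f)$ as a morphism, for some $f\colon Y\to X$. By Theorem \ref{noF}(b), $f$ is unique.

It remains to show that exactly one isomorphism $\beta\colon\varphi\simeq\Pi(f)$ respects the $F$-structures. For any $\beta$, the $F$-structures carry $F\beta$ to an isomorphism $\varphi^{(1)}F\simeq\Pi(f)^{(1)}F$. By Lemma \ref{ff}, this isomorphism is $(\Theta\beta)^{(1)}F$ for a unique $\Theta\beta\colon\varphi\simeq\Pi(f)$. Thus $\beta$ respects the $F$-structures if and only if $\Theta\beta=\beta$.

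Iterating, the $F$-structures carry $F^m\beta$ to $(\Theta^m\beta)^{(m)}F^m$. So $\Theta^m\beta$ depends only on $F^m\beta$. For $m$ as in Theorem \ref{noF}(c), $F^m\beta$ is independent of $\beta$. Hence $\Theta^m$ is a constant map on a non-empty set, and $\Theta$ has exactly one fixed point.
\end{proof}

\section{The section conjecture}\label{s5}

\begin{proof}[Proof of Theorem \ref{section}]
The first claim is Theorem \ref{hom} for $Y=\Spec k$. If $\Pi(X)$ has any section, then Theorem \ref{noF}(a) gives a $k$-point of some $X^{(n)}$. Since $k$ is perfect, $F^n\colon X(k)\to X^{(n)}(k)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isom}]
By Theorem \ref{hom}, an $F$-equivalence and its inverse come from unique morphisms $f\colon X'\to X$ and $f'\colon X\to X'$. By the same uniqueness, $ff'$ and $f'f$ are the identity maps.
\end{proof}

We end by showing that the $F$-structure is needed in Theorem \ref{hom} and in the first claim of Theorem \ref{section}.

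\begin{ex}\label{exotic}
In Setting \ref{setting}, take $B=W$ and $x=x_0$. Let $L=K(T)$ with $T^p=p$, and let $y\in\lX(\sO_L)$ be the point of the tube with $t(y)=T$. Distinct conjugates of $y$ are at distance $|T|\,|p|^{1/(p-1)}$ from each other, which is less than $|p|^{1/(p-1)}$. So for every $E\in I(X/R)$ the Taylor series gives a descent datum on $E_y$ from $L$ to $K$. The descended modules form a section $\omega$. We claim that $\omega$ does not come from a point.

Fix $r$ with $|T|<r<1$. On objects which are constant on $D(r)$, parallel transport gives an isomorphism $\gamma\colon x_0^*\simeq\omega$. Suppose that there is an isomorphism $\beta\colon z^*\simeq\omega$ with $z\in X(k)$. By Lemma \ref{discs}(a) and Theorem \ref{noF}(b) and (c), we have $z=\bar x_0$, and $\beta=\gamma$ on the essential image of $F^{m*}$ for some $m$.

Choose $\alpha\in H^0(\lX,\Omega^1_{\lX/W})$ which generates $\Omega^1_{\lX/W}$ along $x_0$, and put $c=\int_{x_0}^y\alpha$. In the basis $1,T,\dots,T^{p-1}$ of $L$, the coefficient of $T$ in $c$ is a unit. Hence $|c|\geq|T|>|p|^{1/(p-1)}$. Choose a root $\varpi$ of $p$ with $|\varpi c|>|p|^{1/(p-1)}$, and consider $E=(\sO,d+\varpi\xi\alpha)$ over $R=W[\varpi]\langle\xi\rangle$. The map $\beta_E$ is given by an element $b\in R_K\otimes_KL$.

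Rank one deformations of $\one$ modulo $\xi^n$ are classified, through the exponential, by classes in $H^1_{\rm dR}$ with coefficients in the ideal $(\xi)$. The map $F^{m*}$ is bijective on $H^1_{\rm dR}$. So $E$ modulo $\xi^n$ lies in the essential image of $F^{m*}$ once we enlarge $R/\xi^n$ by adjoining $\xi/p^N$ for large $N$. Therefore $b\equiv\exp(-\varpi c\xi)$ modulo $\xi^n$ for every $n$. This is impossible, because that series does not converge on the closed unit disc.
\end{ex}

\end{document}
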